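\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{Assumption #1. }\itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Local times of Lévy processes and random walks:\\ a necessary and sufficient condition for the invariance principle}
\author{Claude}
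\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_n)$ be a sequence of Lévy processes or rescaled lattice random walks converging to a Lévy process $X$. We determine exactly when the local times of $X_n$ converge to those of $X$, uniformly in space and locally uniformly in time. This happens if and only if one sequence of numbers $J(X_n)$ converges to $J(X)<\infty$, where $J$ is an explicit integral of the resolvent density at the origin. There is no assumption of symmetry, moments or regular variation. When local time is a count of visits, we require the number of jumps to be subexponential in the typical number of visits to a point.

The proof rests on a formula for the expected maximal local time, valid up to universal constants for every continuous-time random walk on $\Z^d$ and every Lévy process with continuous resolvent densities. The formula also shows that joint continuity of local times depends only on the law of the zero set. As an application we characterize the functional convergence of the population size of splitting trees, and answer in the negative a question of Lambert and Simatos.
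\end{abstract}

\section{Introduction}

Let $(X_n)_{n\ge1}$ be a sequence of Lévy processes or rescaled lattice random walks, converging in distribution to a Lévy process $X$. Denote their occupation densities by $L_n(t,x)$ and $L(t,x)$. Local time is not a continuous function of the path, so the convergence of $L_n$ is a separate problem. The aim of this paper is to find the exact condition under which the whole field $L_n$ converges uniformly to $L$. With $u(q)=\E\int_{[0,\infty)} e^{-qt}L(\mathrm dt,0)$, put
\[
J(X)=\int_0^\infty\sqrt{u(e^{s^2})-u(\infty)}\d s .
\]
Under the assumptions of Section \ref{sec_ass}, the answer is
\[
L_n\Rightarrow L\ \text{ uniformly, with $L$ continuous}\qquad\Longleftrightarrow\qquad J(X_n)\to J(X)<\infty .
\]
The left-hand side concerns all levels at once, while the right-hand side involves only the returns of the processes to their starting point.

Our motivation comes from splitting trees, the branching populations in which individuals have i.i.d.\ lifetimes and reproduce at a constant rate. Lambert \cite{La} showed that the contour of such a tree is a spectrally positive Lévy process with finite variation. Large population limits thus lead to a sequence $(X_n)$ of such processes with a limit of infinite variation. In this setting Delaporte \cite{De}, following Chaumont and Doney \cite{CD}, proved the convergence of the local time at the supremum and of a marked ladder height process, which describes the mutations along a lineage. The size of the population is given instead by the field $x\mapsto L_n(t,x)$. Lambert and Simatos \cite{LS} proved that its finite-dimensional distributions converge, and obtained tightness for Pareto lifetimes. They asked whether continuity of the limit $L$ always suffices for tightness. We show that it does not, even for a stable limit, and we give the exact condition in terms of the Laplace exponents of the $X_n$.

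Sufficient conditions have a long history. For a single rescaled random walk we refer to Knight \cite{Kn}, Borodin \cite{Bo1,Bo2}, Perkins \cite{Pe} and Jain and Pruitt \cite{JP}. Compound Poisson processes with drift are treated in \cite{Kh,LSZ,LS}, and by Xu \cite{Xu1,Xu2} for certain approximations of stable processes and of processes with a Gaussian part. For symmetric Markov processes, volume and entropy conditions are given in \cite{CHK,No}, and local time at a single point is studied in \cite{MU}. For one fixed Lévy process, joint continuity of $L$ was characterized by Barlow and Hawkes \cite{BH,Ba2} through an entropy integral in space. In the symmetric case such questions can be transferred to Gaussian processes by isomorphism theorems \cite{MR}, which do not apply to contour processes.

In Section \ref{sec_max} we prove that the expected maximal local time at time $1$ lies between two universal multiples of $J(X)^2$. This single formula contains the orders $\sqrt t$, $\log^2t$ and $\log t$ of the maximal local time of simple random walk in dimensions $1$, $2$ and $d\ge3$ \cite{Ke,ET}. For the lower bound we place Poisson marks on the time axis, which organize the visits to each point into a Galton--Watson tree, and we apply the second moment method. Multiscale second moments of excursion counts go back to Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. Here the scales are durations, so that no spatial estimate is needed. The upper bound uses Dudley's chaining and a truncated two-point inequality of the kind introduced by Barlow \cite{Ba1}, together with a bound on entropy in terms of $u$ alone. Section \ref{sec_cv} contains the convergence theorem, and Section \ref{sec_tree} its application to splitting trees. Non-lattice walks in discrete time, whose local times must be defined by smoothing, are not covered.

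\section{Preliminaries}

Throughout, $c$ and $C$ are positive universal constants whose values may change from line to line.

\subsection{Lévy processes and their local times}

We consider Lévy processes $X$ on a group $G$, belonging to one of three classes.
\begin{itemize}
\item[(R)] $G=\R$ and the resolvent measures have bounded continuous densities. Then $L$ is the occupation density, chosen jointly measurable and such that each $L(\cdot,x)$ is a continuous local time at $x$; see \cite[Sections II.5 and V.1]{Be}.
\item[(W)] $G=a\Z^d$ with $a>0$, and $X$ is a continuous-time random walk. Then $L(t,x)=a^{-d}\int_0^t\mathbf 1_{\{X(s)=x\}}\d s$.
\item[(D)] $G=\R$ and $X$ is a compound Poisson process with jump rate $\nu$, plus a drift $\pm1/h$ with $h>0$. Then $L(t,x)=h\,\#\{s\in[0,t]:X(s)=x\}$.
\end{itemize}
We set $\chi=h\log(e+\nu)$ in class (D), and $h=\chi=0$ in the other two. In all cases $L(t,\cdot)$ is the density of the occupation measure with respect to $\mathrm dx$, which on $a\Z^d$ gives mass $a^d$ to each point. Its essential supremum is denoted by $L^*(t)$. The law of $X$ started from $x$ is $\P_x$, and $\P=\P_0$.

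Let $\e_q$ be an independent exponential time of rate $q$, and $\zeta=\e_1$. With $T_y=\inf\{t\ge0:X(t)=y\}$, define
\[
u(q)=\E L(\e_q,0),\qquad H_q(x,y)=\P_x(T_y<\e_q),\qquad H=H_1 .
\]
By the Markov property $\E L(\e_q,x)=H_q(0,x)u(q)$, whence
\begin{equation}\label{range}
\int_G H_q(0,x)\d x=\frac1{q\,u(q)} .
\end{equation}
The function $u$ is positive, continuous and nonincreasing, with $u(\infty)=h$. By \eqref{range}, $q\,u(q)$ is nondecreasing. In class (D) two visits to $0$ are separated by a jump, so $u(q)-h\le h\nu/q$.

Call a variable $R$ with mean $m$ \emph{memoryless} if it is exponential (when $h=0$), or $h$ times a geometric variable on $\{1,2,\dots\}$ (when $h>0$). Then
\begin{equation}\label{memless}
\P(R>s)\le e^{1-s/m},\qquad \E e^{\theta(R/m-1)}\le\frac{e^{-\theta}}{1-\theta}\le e^{\theta^2}\quad(|\theta|\le1/2).
\end{equation}
For $h>0$ the second bound follows from Jensen's inequality, because a geometric sum of exponential variables is exponential. The Markov property at the time $\inf\{t:L(t,0)>s\}$ shows that
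\begin{equation}\label{lastexit}
L(\e_q,0)\text{ is memoryless and independent of }X(\e_q).
\end{equation}

\subsection{A metric and its entropy}

Define
\[
g(x,y)=u(1)\big(1-H(x,y)H(y,x)\big).
\]
Since $H(x,z)\ge H(x,y)H(y,z)$, this is a translation invariant metric on $G$. Note that $H(x,y)\ge1-g(x,y)/u(1)$. For $x\ne y$, the variable $L(T_y\wedge\zeta,x)$ is memoryless under $\P_x$, and its mean is $g(x,y)$ by the Markov property at $T_y$.

Write $\E e^{i\theta\cdot X(t)}=e^{-t\psi(\theta)}$ and $w_q=(2\pi)^{-d}\Re\frac1{q+\psi}$, where $d=1$ in classes (R) and (D). In class (W) we set $w_q=0$ outside $[-\pi/a,\pi/a]^d$. For $x\in G$,
\begin{equation}\label{fourier}
u(q)\big(H_q(0,x)+H_q(x,0)\big)-h\mathbf 1_{\{x=0\}}=2\int\cos(\theta\cdot x)\,w_q(\theta)\d\theta .
\end{equation}
Indeed, the left-hand side is integrable and continuous and has a nonnegative Fourier transform, so Fourier inversion applies. Continuity needs a comment only in class (D). There the path up to $\e_q$ consists of linear segments, whose number is integrable and whose endpoints, apart from the starting point, have no atoms. Hence $\E L(\e_q,x)$ is continuous at $x\ne0$, and its one-sided limits at $0$ are $u(q)$ and $u(q)-h$. From \eqref{fourier} we get
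\begin{equation}\label{gbound}
\int w_q\d\theta=u(q)-\frac h2,\qquad g(0,x)\le h+2\int(1-\cos(\theta\cdot x))\,w_1(\theta)\d\theta .
\end{equation}

\begin{lemma}\label{lem_net}
Let $q\ge1$, and let $S\subset G$ be a finite set whose points are at mutual $g$-distances greater than $12u(q)$. Then $\sum_{x\in S}H(z,x)\le2q$ for all $z\in G$.
\end{lemma}

\begin{proof}
Write $\psi=\alpha+i\beta$, so that $\alpha\ge0$. Then
\[
(q+\alpha)|1+\psi|^2-(q\alpha+|\psi|^2)(1+\alpha)=q(1+\alpha)+(q-1)\beta^2+\alpha+\alpha^2\ge0,
\]
which means that $w_1\Re\frac{\psi}{q+\psi}\le w_q$. Since $\E(1-\cos(\theta\cdot X(\e_q)))=\Re\frac\psi{q+\psi}$, we obtain from \eqref{gbound} that $\E g(0,X(\e_q))\le2u(q)$. Therefore $\P(g(0,X(\e_q))>6u(q))\le1/3$.

Start from $x\in S$ and let $\sigma$ be the hitting time of $S\setminus\{x\}$. If $\sigma<\e_q$ and $g(X(\sigma),X(\e_q))\le6u(q)$, then $g(x,X(\e_q))>6u(q)$. Thus $\frac23\P_x(\sigma<\e_q)\le\frac13$. It follows that, from any starting point, the mean number of points of $S$ visited before $\e_q$ is at most $2$. Finally, $\zeta$ is the sum of an independent geometric number, with mean $q$, of copies of $\e_q$.
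\end{proof}

\subsection{Marked paths and the tree of visits}\label{sec_marks}

Fix rates $1=q_0<q_1<\dots<q_N$. Take a Poisson point process with unit intensity on $(0,\infty)^2$, independent of $X$, and regard a point $(t,q)$ as a mark at time $t$ with label $q$. The marks with label at most $q_i$ cut $[0,\infty)$ into intervals, closed on the left, which we call \emph{pieces of level $i$}. We realize $\e_{q_i}$ as the right end of the first one.

Let $I$ be a piece of level $i$ during which $X$ visits $x$. The \emph{tree of visits} $\T(I,x)$ has as vertices of generation $j\in\{i,\dots,N\}$ the pieces of level $j$ that are contained in $I$ and visit $x$. They are ordered by time, and ancestry is inclusion. Each vertex of generation $N$ has a weight, namely the local time at $x$ accumulated during that piece.

Let $\mathbf Q_i$ be the law of the following Galton--Watson tree with root in generation $i$. A vertex of generation $j<N$ has a geometric number of children on $\{1,2,\dots\}$ with mean $u(q_j)/u(q_{j+1})$. The weights are independent and memoryless with mean $u(q_N)$.

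\begin{lemma}\label{lem_tree}
Under $\P_x$, the tree $\T([0,\e_{q_i}),x)$ has law $\mathbf Q_i$ and is independent of $X(\e_{q_i})$.
\end{lemma}

\begin{proof}
For $i=N$ this is \eqref{lastexit}. Assume it holds for $i+1$. Let $I_1,\dots,I_M$ be the pieces of level $i+1$ in $[0,\e_{q_i})$ that visit $x$, and apply the strong Markov property at the first visit to $x$ in $I_k$. Given the past, $\T(I_k,x)$ has law $\mathbf Q_{i+1}$ and is independent of the position of $X$ at the end of $I_k$. It is therefore independent of the data formed by the label of the mark ending $I_k$ and by the marked path seen from that time on. These data decide whether $M=k$, and in that case they determine $X(\e_{q_i})$.

The successive trials are independent and identically distributed. So $M$ is geometric and independent of $X(\e_{q_i})$, and given these two variables the subtrees are i.i.d.\ with law $\mathbf Q_{i+1}$. Comparing mean total weights gives $u(q_i)=u(q_{i+1})\,\E M$.
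\end{proof}

\section{Definitions and notation}

\subsection{The functional $J$}

For $q>0$ set
\[
J_q(X)=\int_0^\infty\sqrt{u(qe^{s^2})-h}\d s,\qquad J(X)=J_1(X)=\frac12\int_1^\infty\sqrt{\frac{u(q)-h}{\log q}}\,\frac{\mathrm dq}q .
\]
The process $X(\cdot/q)$ has local time $qL(t/q,x)$, and $J(X(\cdot/q))^2=qJ_q(X)^2$. In class (D) its parameters are $qh$ and $\nu/q$. This reduces statements about $J_q$ to the case $q=1$.

Put $Q_j=\exp(2^j)$ and $v_j=u(Q_j)$ for $j\ge0$. Since $u$ is monotone, for $j_0<j_1$,
\begin{equation}\label{sum}
\sum_{j=j_0}^{j_1-1}\sqrt{2^jv_j}\le4\int_{2^{(j_0-1)/2}}^\infty\sqrt{u(e^{s^2})-h}\d s+3\sqrt{2^{j_1}h}.
\end{equation}

\subsection{Convergence assumptions}\label{sec_ass}

Let $(X_n)$ be a sequence of one-dimensional processes started at $0$, each in one of the three classes. Objects attached to $X_n$ carry an index $n$. In class (R) we require $L_n$ to be jointly continuous. In class (W) we extend $L_n$ to $\R$ by $L_n(t,x)=L_n(t,a_n\lfloor x/a_n\rfloor)$.

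\begin{hyp}{A}
The sequence $(X_n)$ converges in distribution, for the Skorokhod topology, to a process $X$ of class \textup{(R)}. Along the terms of class \textup{(W)}, $a_n\to0$.
\end{hyp}

\begin{hyp}{B}
Along the terms of class \textup{(D)}, $\chi_n=h_n\log(e+\nu_n)\to0$.
\end{hyp}

Assumption B is void for classes (R) and (W). In class (D) a point typically receives of the order of $1/h_n$ visits, and the assumption says that the number of jumps is subexponential in this quantity. It implies $h_n\to0$. Then $\nu_n\to\infty$ by tightness, since $|X_n(1)|=1/h_n$ with probability at least $e^{-\nu_n}$.

Write $\|f\|_T=\sup\{|f(t,x)|:t\le T,\ x\in\R\}$. For continuous $L$, we say that \emph{$L_n\Rightarrow L$ uniformly} if the fields can be coupled so that $\|L_n-L\|_T\to0$ in probability for every $T$.

\section{Two-sided estimate for the maximal local time}\label{sec_max}

\subsection{Statement of result}

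\begin{theorem}\label{th_max}
There are universal constants $c,C>0$ such that, for every process of class \textup{(R)} or \textup{(W)} and every $t>0$,
\[
c\,J_{1/t}(X)^2\le\E L^*(t)\le C\,J_{1/t}(X)^2 ,
\]
infinite values being allowed.
\end{theorem}

Take for instance a walk on $\Z^d$. If $u(q)\asymp q^{-\gamma}$ as $q\to0$, with $\gamma>0$, then $\E L^*(t)\asymp t^\gamma$ as $t\to\infty$. If $u(q)\asymp\log^\gamma(1/q)$ with $\gamma\ge0$, then $\E L^*(t)\asymp\log^{1+\gamma}t$.

\begin{corollary}\label{cor_cont}
A process of class \textup{(R)} has jointly continuous local times if and only if $J(X)<\infty$.
\end{corollary}

This condition is therefore equivalent to that of Barlow and Hawkes. The function $1/u$ is the Laplace exponent of the inverse local time at $0$, so the law of the zero set decides whether $L$ is continuous. Getoor and Kesten \cite{GK} had shown that $\limsup_{q\to\infty}u(q)\log q>0$ rules out continuity. The corollary is the sharp form of their test.

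\subsection{Proof}

\paragraph*{The lower bound.} We prove it for all three classes.

\begin{proposition}\label{prop_low}
For all $q\ge1$, $\ \P\big(\sqrt{L^*(\e_q)}\ge cJ_q(X)-C\sqrt\chi\,\big)\ge c$.
\end{proposition}

\begin{lemma}\label{lem_step}
Let $\Sigma_n$ be a sum of $n$ i.i.d.\ variables with mean $1$, which are either exponential, or $p$ times a geometric variable with $p\le1/2$. There is a universal constant $C_0$ such that, for all $n\ge1$ and $s\ge0$,
\[
\P\big(\Sigma_n\ge(\sqrt n+s)^2\big)\ge e^{-C_0(1+s^2)} .
\]
\end{lemma}

\begin{proof}
A summand exceeds $t$ with probability at least $4^{-t}$. Its variance lies in $[1/2,1]$ and its third moment is at most $6$. Hence $\P(\Sigma_k\ge k+5\sqrt k)\ge c$ for all $k$: use the Berry--Esseen theorem for large $k$, and one summand for bounded $k$.

Put $m=1+\lfloor s^2\rfloor$. If $n\le m$, then $(\sqrt n+s)^2\le4m$, and one summand gives the bound $4^{-4m}$. If $n>m$, split the sum into $m$ blocks of sizes at least $n/(2m)$. With probability at least $c^m$ we then have $\Sigma_n\ge n+5\sqrt{nm/2}\ge(\sqrt n+s)^2$.
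\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_low}]
By scaling we may take $q=1$.

\emph{Choice of the levels.} Call an integer $k\ge0$ admissible if $4^{-k}u(1)\ge2h$. For such $k$ choose $b(k)\ge0$ with $u(e^{b(k)})=4^{-k}u(1)$, taking $b(0)=0$. In class (D), the values of $s$ with $u(e^{s^2})<8h$ contribute to $J(X)$ at most
\[
\int_0^\infty\sqrt{8h\wedge h\nu e^{-s^2}}\d s\le C\sqrt\chi .
\]
So we may assume that $0$ is admissible, and in all classes
\begin{equation}\label{Jdisc}
J(X)\le\sum_{k\ge1\text{ admissible}}2^{1-k}\sqrt{u(1)b(k)}+C\sqrt\chi .
\end{equation}
Put $A=4C_0+8$ and retain the admissible $k$ with $b(k)\ge Ak$. The discarded terms of \eqref{Jdisc} sum to at most $C\sqrt{u(1)}$. Let $0=k_0<\dots<k_N$ be finitely many retained integers. We use Section \ref{sec_marks} with $q_j=e^{b(k_j)}$, and write $u_j=u(q_j)=4^{-k_j}u(1)$. Set
\[
s_0=0,\qquad s_j^2=\frac{\log q_j-\log q_{j-1}}{4C_0},\qquad n_0=1,\qquad n_{j+1}=\Big\lceil\frac{u_j}{u_{j+1}}(\sqrt{n_j}+s_j)^2\Big\rceil,
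\]
and $\ell=u_N(\sqrt{n_N}+s_N)^2$. We have $\sqrt{n_{j+1}u_{j+1}}\ge\sqrt{n_ju_j}+s_j\sqrt{u_j}$. Moreover $\sqrt{\log q_j}\le2\sqrt{C_0}\,(s_1+\dots+s_j)$ and $\sqrt{u_{j+1}}\le\frac12\sqrt{u_j}$. Therefore
\begin{equation}\label{gain}
\sqrt\ell\ge\sqrt{u_0}+\sum_{j=1}^Ns_j\sqrt{u_j}\ge\sqrt{u_0}+c\sum_{j=1}^N\sqrt{u_j\log q_j}.
\end{equation}
By \eqref{Jdisc} and \eqref{gain}, it suffices to prove that $\P(L^*(\zeta)\ge\ell)\ge c$, and then to exhaust the retained integers.

\emph{First moment.} Call an ordered forest of $n_i$ trees rooted in generation $i$ \emph{good} if
\begin{itemize}
\item for $i\le j<N$, its first $n_j$ vertices of generation $j$ have at least $n_{j+1}$ children in total;
\item its first $n_N$ vertices of generation $N$ have total weight at least $\ell$.
\end{itemize}
For independent trees with law $\mathbf Q_i$ this has probability $p_i=\beta_i\cdots\beta_N$, where $\beta_j$ is the probability of the requirement on $n_j$ given vertices of generation $j$. By Lemma \ref{lem_step}, $\beta_j\ge e^{-C_0(1+s_j^2)}$. Put $p_{N+1}=1$.

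Let $A_x$ be the event that $T_x<\zeta$ and $\T([0,\zeta),x)$ is good, and let $Z=\int_G\mathbf 1_{A_x}\d x$. If $Z>0$ then $L^*(\zeta)\ge\ell$. Lemma \ref{lem_tree} and \eqref{range} give $\E Z=p_0/u_0$.

\emph{Second moment.} Let $E_i=E_i(x,y)$ be the event that some piece of level $i$ in $[0,\zeta)$ visits both $x$ and $y$. These events decrease with $i$, and $A_x\cap A_y\subset E_0$. The number of pieces of level $i$ in $[0,\zeta)$ has mean $q_i$, and it depends only on the labels of the marks ending them. Also $\P(T_x\le T_y<\e_{q_i})\le H_{q_i}(0,x)H_{q_i}(x,y)$. So by translation invariance and \eqref{range},
\begin{equation}\label{pairs}
\iint\P(E_i(x,y))\d x\d y\le q_i\cdot\frac2{(q_iu_i)^2}=\frac2{q_iu_i^2}.
\end{equation}
We claim that, for $1\le i\le N$,
\begin{equation}\label{decouple}
\P\big(A_x\cap A_y\cap(E_{i-1}\setminus E_i)\big)\le\P(E_{i-1})\,p_i^2 .
\end{equation}
For $x=y$ the event on the left is empty, so assume $x\ne y$. Let $I_1,\dots,I_M$ be the pieces of level $i$ in $[0,\zeta)$ that visit $\{x,y\}$, and let $z_k$ be the one of these two points that is visited first in $I_k$. Let $\mathcal S$ record $M$, the points $z_k$, and for each $k<M$ whether $I_k$ and $I_{k+1}$ lie in the same piece of level $i-1$.

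Apply the strong Markov property at the first visit to $z_k$ in $I_k$. By Lemma \ref{lem_tree}, given the past, $\T(I_k,z_k)$ has law $\mathbf Q_i$. It is independent of the label of the mark ending $I_k$ and of the marked path seen from that time on, and these determine the remaining entries of $\mathcal S$ and the remaining trees. Consequently, given $\mathcal S$, the trees $\T(I_k,z_k)$ are i.i.d.\ with law $\mathbf Q_i$.

Let $E'$ be the $\mathcal S$-measurable event that $z_k\ne z_{k+1}$ for some $I_k,I_{k+1}$ lying in the same piece of level $i-1$. Then $E_{i-1}\setminus E_i\subset E'\subset E_{i-1}$. Outside $E_i$, each $I_k$ visits only one of the two points. Hence on $(A_x\cap A_y)\setminus E_i$ the first $n_i$ trees with $z_k=x$ exist and form a good forest, and the same holds for $y$. Given $\mathcal S$, this has probability at most $p_i^2$, which proves \eqref{decouple}.

On $E_N$ we simply use the bound $\P(E_N)$. With \eqref{pairs} and \eqref{decouple} we obtain
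\[
\frac{\E Z^2}{(\E Z)^2}\le2\sum_{i=0}^N\Big(\frac{p_{i+1}}{p_0}\Big)^2\frac{u_0^2}{q_iu_i^2}\le2\sum_{i=0}^Ne^{2C_0(i+1)}\,16^{k_i}\,q_i^{-1/2}\le2e^{2C_0}\sum_{i=0}^Ne^{-k_i}\le C,
\]
because $i\le k_i$ and $\log q_i\ge Ak_i$. By the Cauchy--Schwarz inequality, $\P(Z>0)\ge c$.
\end{proof}

\paragraph*{The upper bound.} For $\lambda>0$ define
\[
D_\lambda(x,y)=\sup_{t\le\zeta}|L(t,x)\wedge\lambda-L(t,y)\wedge\lambda| .
\]
The next lemma is a version of Barlow's inequality \cite{Ba1}. We give a proof that also covers class (D).

\begin{lemma}\label{lem_two}
For $x\ne y$, $z\in G$ and $r>0$,
\[
\P_z(D_\lambda(x,y)>r)\le4\big(H(z,x)+H(z,y)\big)\exp\Big(-\frac{r^2}{108\,\lambda\,g(x,y)}\Big).
\]
\end{lemma}

\begin{proof}
Write $g=g(x,y)$. By the Markov property at $T_x\wedge T_y$, and by symmetry, it suffices to prove the bound $4e^{-r^2/(108\lambda g)}$ under $\P_x$. We may assume $3g\le r<\lambda$, since the bound is trivial otherwise.

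Local time is accumulated alternately at $x$ and at $y$, in amounts $R_1,R_2,\dots$ After time $\zeta$ we continue this sequence with independent copies. The $R_k$ are then i.i.d.\ and memoryless with mean $g$. Put $M=\lceil2\lambda/g\rceil\le3\lambda/g$. By \eqref{memless} and Doob's inequality with $\theta=r/(18\lambda)$,
\[
\P_x\Big(\max_{k\le M}|R_1+R_3+\dots+R_{2k-1}-kg|>\frac r3\Big)\le2e^{M\theta^2-\theta r/(3g)}\le2e^{-r^2/(108\lambda g)},
\]
and the same holds for the even terms. Outside these two events, the local times at $x$ and $y$ differ by at most $g+2r/3\le r$ until $R_{2M}$ has been accumulated. After that, both exceed $\lambda$.
\end{proof}

\begin{proposition}\label{prop_chain}
Let $F\subset G$ be finite, $\lambda>0$ and $K\ge3$. Let $j_0<j_1$ and $\Theta$ satisfy
\[
24v_{j_0}\le u(1),\qquad\sum_{x\in F}H(0,x)\le2Q_{j_1},\qquad\sum_{j=j_0}^{j_1-1}\sqrt{2^jv_j}\le\Theta .
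\]
There is a set $S\subset F$ with $\sum_{x\in S}H(0,x)\le2Q_{j_0}$ such that, outside an event of probability at most $C\exp(-(K-2)2^{j_0})$:
\begin{enumerate}[\upshape(i)]
\item for every $x\in F$ there is $x'\in S$ with $D_\lambda(x,x')\le36\sqrt{K\lambda}\,\Theta$;
\item if $50\Theta^2\le u(1)$, then $D_\lambda(x,y)\le124\sqrt{K\lambda}\,\Theta$ for all $x,y\in F$ with $g(x,y)\le v_{j_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $S_{j_1}=F$. For $j_0\le j<j_1$ let $S_j$ be a maximal subset of $F$ with mutual distances greater than $12v_j$, and put $S=S_{j_0}$. By Lemma \ref{lem_net} and the assumption on $F$, we have $\sum_{x\in S_j}H(0,x)\le2Q_j$ for all $j$.

Give each $x\in S_{j+1}$ a parent $y\in S_j$ with $g(x,y)\le12v_j$. Then $H(y,x)\ge1/2$, so $H(0,y)\le2H(0,x)$. By Lemma \ref{lem_two}, the probability that $D_\lambda(x,y)>36\sqrt{K\lambda2^jv_j}$ for some such pair is at most
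\[
24\,Q_{j+1}e^{-K2^j}=24\,e^{-(K-2)2^j}.
\]
Summing over $j$ gives (i), with $x'$ the ancestor of $x$ in $S$.

If $g(x,y)\le v_{j_0}$, the ancestors satisfy $g(x',y')\le25\cdot2^{-j_0}\Theta^2$, which in case (ii) is at most $u(1)/2$. Thus $H(x',y')\ge1/2$, and by Lemma \ref{lem_net} each $x'\in S$ has at most $4Q_{j_0}$ such partners $y'$. By Lemma \ref{lem_two}, the probability that $D_\lambda(x',y')>52\sqrt{K\lambda}\,\Theta$ for one of these pairs is at most $64\,Q_{j_0}^2e^{-K2^{j_0}}$. Together with (i) this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_max}]
By scaling take $t=1$. The function $\E L^*(t)$ is nondecreasing and subadditive, so $e^{-1}\E L^*(1)\le\E L^*(\zeta)\le2\,\E L^*(1)$. The lower bound now follows from Proposition \ref{prop_low}.

For the upper bound assume $J=J(X)<\infty$. Let $j_0$ be the least $j$ with $24v_j\le u(1)$. Since $v_0\ge u(1)/e$, we have $j_0\ge1$, and \eqref{sum} gives
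\[
2^{j_0}u(1)\le48\cdot2^{j_0-1}v_{j_0-1}\le768J^2 .
\]
Given a finite set $F$, apply Proposition \ref{prop_chain} with $j_1$ large, $\Theta=4J$ and $\lambda=10^5KJ^2$. Then $36\sqrt{K\lambda}\,\Theta<\lambda/2$, while
\[
\P\Big(\max_{x\in S}L(\zeta,x)>\frac\lambda2\Big)\le2Q_{j_0}e^{-\lambda/(2u(1))}\le2e^{-(K-1)2^{j_0}} .
\]
Hence $\P(\max_FL(\zeta,\cdot)\ge10^5KJ^2)\le Ce^{-K}$ for $K\ge3$. It follows that $\E\sup_FL(\zeta,\cdot)\le CJ^2$ for every countable $F$. Finally take for $F$ an i.i.d.\ sequence, independent of $(X,\zeta)$, with a positive density on $G$. The supremum over $F$ is then almost surely at least $L^*(\zeta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cont}]
A continuous occupation density has compact support and is bounded. By Proposition \ref{prop_low} this is impossible if $J(X)=\infty$.

Let $J(X)<\infty$. Apply Proposition \ref{prop_chain}(ii) to finite subsets of $\Q$ and let $j_0\to\infty$. By \eqref{sum} we may let $\Theta\to0$, and $g(0,x)\to0$ as $x\to0$. Thus for each $\lambda$, almost surely, $L(t,\cdot)\wedge\lambda$ is uniformly continuous on $\Q$, uniformly in $t\le\zeta$. We have just seen that $\sup_\Q L(\zeta,\cdot)<\infty$, so the truncation can be removed. The continuous extension to $\R$ is a version of $L$ by Lemma \ref{lem_two}. As $\zeta$ is independent of $X$ and unbounded, this covers all times.
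\end{proof}

\section{Convergence theorem for the local time field}\label{sec_cv}

\subsection{Statement of result}

\begin{theorem}\label{th_cv}
Under Assumptions A and B, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $J(X_n)\to J(X)<\infty$.
\item $L$ has a jointly continuous version, and in every coupling in which $X_n\to X$ almost surely, $\|L_n-L\|_T\to0$ in probability for all $T$.
\item $L$ has a jointly continuous version, and $L_n\Rightarrow L$ uniformly.
\item $u_n(1)\to u(1)$, and there are random times $S_n$, with $(S_n)$ and $(1/S_n)$ tight, such that for all $\eta>0$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\P\Big(\sup_{0\le x\le r}|L_n(S_n,x)-L_n(S_n,0)|>\eta\Big)=0 .
\]
\item $u_n(1)\to u(1)$, and $\lim_{\delta\to0}\limsup_{n\to\infty}\P(L_n^*(\delta)>\eta)=0$ for all $\eta>0$.
\end{enumerate}
\end{theorem}

By (ii), the convergence of $L_n$ holds jointly with that of $X_n$, and with that of any random element converging jointly with $X_n$. The marked ladder height process of \cite{De} is an example.

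We next state the result for triangular arrays in discrete time. Let $V_n$ be a random walk on $\Z$ started at $0$. Let $a_n\to0$ and $\nu_n\to\infty$, and set
\[
\ell_n(t,x)=\frac{\#\{0\le k\le\nu_nt:V_n(k)=\lfloor x/a_n\rfloor\}}{a_n\nu_n},\qquad
u_n(q)=\frac1{a_n\nu_n}\sum_{k\ge0}\frac{\P(V_n(k)=0)}{(1+q/\nu_n)^{k+1}} .
\]

\begin{corollary}\label{cor_walk}
Suppose that $a_nV_n(\lfloor\nu_n\,\cdot\rfloor)$ converges in distribution to a process $X$ of class \textup{(R)} with continuous local times, and that $\log\nu_n=o(a_n\nu_n)$. Then $\ell_n\Rightarrow L$ uniformly if and only if $\int_0^\infty\sqrt{u_n(e^{s^2})}\d s\to J(X)$.
\end{corollary}

\begin{remark}
In class (W), suppose that $\Re\psi_n(\theta)\ge\gamma|\theta|^\alpha$ for $1\le|\theta|\le\pi/a_n$, with fixed $\gamma>0$ and $\alpha>1$. Since $w_{n,q}\le1/(q+\Re\psi_n)$, condition (i) holds by dominated convergence. This is the situation for aperiodic walks attracted to a stable law of index greater than $1$, as in \cite{Bo1,Bo2}.
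\end{remark}

\subsection{Proof}

\begin{lemma}\label{lem_u}
Under Assumptions A and B, $\liminf_n u_n(q)\ge u(q)$ for all $q\ge1$. If $u_n(q)\to u(q)$ for one $q\ge1$, then this holds for all $q\ge1$, and
\begin{equation}\label{equi}
\lim_{r\to0}\limsup_{n\to\infty}\ \sup\{g_n(0,x):x\in G_n,\ |x|\le r\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The nonnegative functions $w_{n,q}$ converge pointwise to $w_q$, and $h_n\to0$. The first assertion follows from \eqref{gbound} and Fatou's lemma. If $u_n(q)\to u(q)$, Scheffé's lemma gives $w_{n,q}\to w_q$ in $L^1$. Since $q^{-2}w_{n,1}\le w_{n,q}\le q\,w_{n,1}$ for every $q\ge1$, this $L^1$ convergence extends to all $q\ge1$. The remaining assertions follow from \eqref{gbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_cv}]
Write $f_n(s)=\sqrt{u_n(e^{s^2})-h_n}$ and $f(s)=\sqrt{u(e^{s^2})}$.

\medskip\noindent\textbf{(i) implies (ii).} By Corollary \ref{cor_cont} we may take $L$ continuous. Since $\liminf f_n\ge f$ and $\int f_n\to\int f<\infty$, we have $f_n\to f$ in $L^1$. These functions are monotone and $f$ is continuous, so $f_n(s)\to f(s)$ for $s>0$. All the conclusions of Lemma \ref{lem_u} therefore hold.

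\smallskip\noindent\emph{Claim.} For all $\lambda,T,\eta>0$,
\begin{equation}\label{modulus}
\lim_{r\to0}\limsup_{n\to\infty}\P\Big(\sup_{t\le T,\ |x-y|\le r}|L_n(t,x)\wedge\lambda-L_n(t,y)\wedge\lambda|>\eta\Big)=0 .
\end{equation}

At the cost of a factor $e^T$ in the probability, we may replace $T$ by $\zeta$. Let $F_n$ be $\Q$, $a_n\Z$ or $\nu_n^{-6}\Z$, according as $X_n$ is in class (R), (W) or (D). Fix $j_0$, and let $F\subset F_n$ be finite. In the first two classes choose any $j_1>j_0$ with $Q_{j_1}\ge\#F$. In class (D) the mean number of points of $F_n$ visited before $\zeta$ is at most $1+\nu_n+\nu_n^6/h_n$. We take the least $j_1>j_0$ for which $Q_{j_1}$ exceeds this number, and then $2^{j_1}h_n\to0$ by Assumption B.

In all cases the right-hand side $\Theta_n$ of \eqref{sum} does not depend on $F$. It tends to $4\int_{2^{(j_0-1)/2}}^\infty f$, which is small for large $j_0$. So for $j_0$ large, and then $n$ large, Proposition \ref{prop_chain}(ii) applies with $K=3$. Since $u_n(Q_{j_0})\to u(Q_{j_0})>0$, \eqref{equi} provides $r>0$ such that, for large $n$, $|x-y|\le r$ implies $g_n(x,y)\le u_n(Q_{j_0})$. Letting $F$ increase to $F_n$, we obtain \eqref{modulus} with $x,y$ restricted to $F_n$. This proves the claim in classes (R) and (W).

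In class (D) we must still pass from $F_n$ to $\R$. With probability tending to $1$, the path up to time $T$ is contained in its first $\nu_n^2$ linear segments. The difference between the starting points of two segments contains, as an independent summand, an exponential time multiplied by the drift. It therefore has a density bounded by $\nu_nh_n$, and the same is true for the final points. So with probability $1-O(h_n/\nu_n)$, no interval of length $\nu_n^{-6}$ contains two of these starting points or two of these final points. A segment with no endpoint in $[x,y]$ visits both $x$ and $y$, or neither. Allowing for the segment in progress at time $t$, we get $|L_n(t,x)-L_n(t,y)|\le3h_n$ whenever $t\le T$ and $|x-y|\le\nu_n^{-6}$. The claim is proved.

\smallskip
Now assume that $X_n\to X$ almost surely. Let $k_r(x)=r^{-1}(1-|x|/r)^+$, and denote convolution in space by $*$. We have
\[
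k_r*L_n(t,x)=\int_0^tk_r(x-X_n(s))\d s ,
\]
up to an error of at most $Ta_n/r^2$ in class (W). Since $\int_0^T(|X_n-X|\wedge1)\d s\to0$, it follows that $\|k_r*L_n-k_r*L\|_T\to0$. Moreover $\|k_r*L-L\|_T\to0$ as $r\to0$.

Choose $\lambda$ large, then $r$ small, then $n$ large. With probability close to $1$ we have $\|L\|_T<\lambda-2\eta$, the supremum in \eqref{modulus} is at most $\eta$, and $\|k_r*L_n-L\|_T\le\eta$. On this event, for $t\le T$,
\[
L_n\wedge\lambda\le k_r*(L_n\wedge\lambda)+\eta\le L+2\eta<\lambda .
\]
The truncation is thus inactive, and $\|L_n-L\|_T\le2\eta$.

\medskip\noindent\textbf{(ii) implies (iii), and (iii) implies (iv).} The first implication follows from Skorokhod's representation theorem. For the second take $S_n=1$. The memoryless variables $L_n(\zeta,0)$ converge in law to $L(\zeta,0)$ and $h_n\to0$, so their means converge.

\medskip\noindent\textbf{(iv) implies (v).} We show that a high peak produced in a short time is not erased by the rest of the path. Suppose that (v) fails. Then there is $\eta>0$ such that $\limsup_n\P(L_n^*(\delta)>\eta)>\eta$ for every $\delta>0$. Let $\varepsilon>0$ be small compared with $\eta$, and choose $T$ with $\P(1/T<S_n<T)\ge1-\varepsilon$ for all $n$.

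Use Lemma \ref{lem_two}, \eqref{memless} and \eqref{equi}, choosing first $\lambda$ large and then $r$ small. For all small $r$ and all large $n$ we obtain
\begin{equation}\label{twopt}
\P_z\Big(\sup_{t\le T}|L_n(t,x)-L_n(t,y)|>\frac\eta{10}\Big)\le\varepsilon\qquad(z\in G_n,\ |x-y|\le r).
\end{equation}
Pick $b_n\in G_n\cap[2r,3r]$ and let $\sigma$ be its hitting time. Since $\E e^{-\sigma}\ge1-g_n(0,b_n)/u_n(1)$, we also have $\P(\sigma>1/(2T))\le\varepsilon$ for small $r$ and large $n$. Given such an $r$, choose $\delta<\min(r\eta/2,1/(2T))$ so that $\P(\sup_{s\le\delta}|X_n(s)|>r/2)\le\varepsilon$ for large $n$.

On $\{\sigma<\infty\}$ let $L'$ be the total local time of the path $(X_n(\sigma+s))_{s\le\delta}$. For infinitely many $n$, with probability at least $\eta-2\varepsilon$, there is a rational $x\in[r,4r]$ with $L'(x)>\eta$. Since $\int L'=\delta$, there is also a rational $y\in[x,x+r]$ with $L'(y)\le\eta/2$. Choose $x$ and $y$ as measurable functions of this portion of the path.

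That portion is independent of the path before $\sigma$, and the Markov property holds at $\sigma+\delta$. So \eqref{twopt} applies at the points $x,y$ both before $\sigma$ and after $\sigma+\delta$. With probability at least $\eta-6\varepsilon$ we then have $\sigma+\delta<S_n<T$ and
\[
L_n(S_n,x)-L_n(S_n,y)\ge\frac\eta2-\frac\eta5-2h_n\ge\frac\eta4,\qquad x,y\in[0,5r].
\]
As $r$ is arbitrarily small, this contradicts (iv).

\medskip\noindent\textbf{(v) implies (i).} By (v), $\lim_{q\to\infty}\limsup_n\P(L_n^*(\e_q)>\eta)=0$ for all $\eta>0$. Proposition \ref{prop_low} and Assumption B then give $\lim_{q\to\infty}\limsup_nJ_q(X_n)=0$. Since $(\sqrt{\log q}+s)^2\ge\log q+s^2$,
\[
\int_{\sqrt{\log q}}^\infty f_n(s)\d s\le J_q(X_n).
\]
By Lemma \ref{lem_u}, $f_n\to f$ pointwise and boundedly. Hence $f$ is integrable by Fatou's lemma, and $\int f_n\to\int f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_walk}]
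Let $X_n$ follow the steps of $a_nV_n$ with independent exponential holding times of rate $\nu_n$. It is in class (W), it satisfies Assumption A, and its function $u_n$ is the one displayed before the corollary. Let $\tau_n(t)$ be the time at which $X_n$ makes its step number $\lfloor\nu_nt\rfloor+1$. Then $\tau_n(t)\to t$ in probability, locally uniformly.

Given $V_n$, the variable $a_n\nu_nL_n(\tau_n(t),x)$ is a sum $\Sigma_m$ of $m=a_n\nu_n\ell_n(t,x)$ standard exponential variables. Chernoff's bound gives $\P(|\sqrt{\Sigma_m}-\sqrt m|>s)\le2e^{-s^2}$. At most $\nu_nT+1$ distinct nonempty sums occur for $t\le T$. So with probability tending to $1$,
\[
\big\|\sqrt{L_n(\tau_n(\cdot),\cdot)}-\sqrt{\ell_n}\,\big\|_T\le\sqrt{\frac{2\log\nu_n}{a_n\nu_n}}\longrightarrow0 .
\]
Both fields are monotone in $t$ and $L$ is continuous. Hence $\ell_n\Rightarrow L$ uniformly if and only if $L_n\Rightarrow L$ uniformly, and Theorem \ref{th_cv} applies.
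\end{proof}

\section{Convergence of the population size of splitting trees}\label{sec_tree}

In this section $X_n$ has drift $-1/h_n$ and a Lévy measure $\Pi_n$ on $(0,\infty)$ with finite mass $\nu_n$. Its Laplace exponent is
\[
\Psi_n(\lambda)=\log\E e^{-\lambda X_n(1)}=\frac\lambda{h_n}-\int(1-e^{-\lambda r})\,\Pi_n(\mathrm dr).
\]
We assume that $\Psi_n'(0+)\ge0$, that Assumption B holds, and that $X_n$ converges in distribution to a Lévy process $X$ with infinite variation. Then $X$ is spectrally positive and of class (R). The functions $\Psi_n$ converge pointwise to its exponent $\Psi$, which is positive on $(0,\infty)$. In the notation of \cite{De}, $h_n=n/d_n$.

Consider the splitting tree with birth rate $\nu_nh_n$ and lifetime distribution $\Pi_n/\nu_n$, issued from one ancestor with lifetime $1$. Let $Y_n(x)$ be $h_n$ times the number of individuals alive at time $x$. Let $S_n$ and $S$ be the hitting times of $-1$ by $X_n$ and $X$. By Lambert's theorem \cite{La}, the contour of the tree, run at speed $1/h_n$, is distributed as $1+X_n$ stopped at $S_n$. We may therefore take
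\[
Y_n(x)=L_n(S_n,x-1),\qquad Y(x)=L(S,x-1).
\]
For statements in the Skorokhod space we use the right-continuous version of $Y_n$.

\begin{theorem}\label{th_tree}
The sequence $(Y_n)$ is tight in the Skorokhod space if and only if
\begin{equation}\label{crit}
\lim_{A\to\infty}\limsup_{n\to\infty}\int_A^{\nu_n}\frac{\mathrm d\lambda}{\sqrt{\lambda\,\Psi_n(\lambda)\log\lambda}}=0 .
\end{equation}
This is also equivalent to each condition of Theorem \ref{th_cv}. When it holds, $Y$ is continuous and $Y_n$ converges to $Y$ in distribution for the uniform topology.
\end{theorem}

For example, \eqref{crit} holds if $\Psi_n(\lambda)\ge\gamma\lambda(\log\lambda)^{1+\gamma}$ on $[2,\nu_n]$ for some fixed $\gamma>0$.

\begin{proof}
Let $\Phi_n$ and $\Phi$ be the inverses of $\Psi_n$ and $\Psi$. For $x>0$, the $q$-resolvent density of $X_n$ at $-x$ is $\Phi_n'(q)e^{-\Phi_n(q)x}$ \cite[Corollary 8.9]{Ky}, and $-x$ is hit before $\e_q$ with probability $e^{-\Phi_n(q)x}$. Hence $u_n=\Phi_n'$, and likewise $u=\Phi'$. The concave functions $\Phi_n$ converge to $\Phi$, so $u_n\to u$ pointwise. Condition (i) of Theorem \ref{th_cv} is therefore equivalent to
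\begin{equation}\label{tail}
\lim_{Q\to\infty}\limsup_{n\to\infty}\int_Q^\infty\sqrt{\frac{u_n(q)-h_n}{\log q}}\,\frac{\mathrm dq}q=0 .
\end{equation}

The derivative $\Psi_n'$ is nonnegative, increasing and concave, so $\Psi_n(\lambda)\le\lambda\Psi_n'(\lambda)\le2\Psi_n(\lambda)$. In particular $\lambda\Psi_n(1)\le\Psi_n(\lambda)\le\lambda^2\Psi_n(1)$ for $\lambda\ge1$, where $\Psi_n(1)\to\Psi(1)>0$. Since $u_n(q)-h_n\le h_n\nu_n/q$, the range $q\ge\Psi_n(\nu_n)$ contributes $O(\sqrt{h_n})$ to \eqref{tail}. On the remaining range, replacing $u_n-h_n$ by $u_n$ changes the integral by $O(\sqrt{\chi_n})$. Now substitute $q=\Psi_n(\lambda)$, so that $u_n(q)=1/\Psi_n'(\lambda)$. The integrand becomes
\[
\frac{\sqrt{\Psi_n'(\lambda)}}{\Psi_n(\lambda)\sqrt{\log\Psi_n(\lambda)}}\asymp\frac1{\sqrt{\lambda\,\Psi_n(\lambda)\log\lambda}},
\]
uniformly for large $n$ and $\lambda$. Thus \eqref{tail} and \eqref{crit} are equivalent.

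Take a coupling in which $X_n\to X$ almost surely. Then $S_n\to S\in(0,\infty)$ almost surely, because $X$ goes strictly below $-1$ immediately after $S$ (see \cite[Proposition VI.2.11]{JS}). If \eqref{crit} holds, Theorem \ref{th_cv}(ii) gives $\sup_x|Y_n(x)-Y(x)|\to0$ in probability.

Conversely, let $(Y_n)$ be tight. The jumps of $Y_n$ have size $h_n\to0$, so the sequence is asymptotically equicontinuous on compact sets \cite[Proposition VI.3.26]{JS}. At $x=1$ this gives condition (iv) of Theorem \ref{th_cv}.
\end{proof}

The last result shows that tightness cannot be read from the limit.

\begin{corollary}\label{cor_counter}
For every sequence $(X_n)$ as above there is another one, with the same limit $X$, the same means and also satisfying Assumption B, for which \eqref{crit} fails.
\end{corollary}

\begin{proof}
Put $m=1/h_n$ and $r=m^{-3}e^{-m^2}$. Add to $X_n$ an independent compensated Poisson process with jumps of size $r$ and rate $m^3/r$. This adds to $\Psi_n(\lambda)$ the nonnegative term
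\[
\frac{m^3}r\big(e^{-\lambda r}-1+\lambda r\big)\le e^{-m^2}\lambda^2 ,
\]
so the limit and the mean are unchanged. The new drift is $-(m+m^3)$ and the new jump rate is $\nu_n+m^6e^{m^2}$, so Assumption B still holds. For $\lambda\le e^{m^2}$ the new exponent is at most $(m+1)\lambda$. The integral in \eqref{crit} is then at least $2(m-\sqrt{\log A})/\sqrt{m+1}$, which tends to infinity.
\end{proof}

Apply this to the critical Pareto trees of \cite{LS}, whose limit is stable and has continuous local times. After the perturbation, condition (iv) of Theorem \ref{th_cv} fails for every choice of times $S_n$. In particular the fields $(L_n(S_n,x))_{x\ge0}$ are not tight when $S_n$ is a fixed time, or an inverse local time at $0$ as in \cite{LS}. The question of Lambert and Simatos thus has a negative answer.

\begin{remark}
Suppose that each newborn is a mutant with probability $\theta_n$, where $\theta_n/h_n\to\theta<\infty$; this is Assumption B.1 of \cite{De}. The individuals with no mutation on their lineage form a splitting tree with exponent $(1-\theta_n)\Psi_n(\lambda)+\theta_n\lambda/h_n$. This exponent tends to $\Psi(\lambda)+\theta\lambda$, and its ratio to $\Psi_n$ is bounded above and below on $[1,\infty)$, uniformly in $n$. So \eqref{crit} is also necessary and sufficient for the functional convergence of the size of the clonal population.
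\end{remark}

\end{document}
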